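\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sharp growth conditions for stochastic wave equations]{Sharp growth conditions for global solutions and blow-up of stochastic wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an Osgood condition on the coefficients of a stochastic wave equation in dimensions $d=1,2,3$ that ensures a unique global random field solution. We show that it is optimal for space-time white noise and for Riesz covariances $|x|^{-\beta}$. For a drift of order $|z|(\ln|z|)^\delta$ and a diffusion coefficient of order $|z|(\ln|z|)^a$, the critical exponents are $\delta=2$ and $a=(3-\beta)/2$, with $\beta=1$ for white noise. Solutions are global at the critical values. In dimension one, the diffusion coefficient $|z|^\alpha$ alone produces blow-up for every $\alpha>1$, which answers a question of Mueller and Richards.
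\end{abstract}
\maketitle

\section{Introduction}

This article is concerned with the Cauchy problem
\begin{align}\label{wave}
&\partial_t^2u-\Delta u=b(u)+\sigma(u)\dot W,\qquad t>0,\ x\in\RR^d,\notag\\
&u(0,\cdot)=u_0,\qquad \partial_tu(0,\cdot)=v_0,
\end{align}
where $d\in\{1,2,3\}$ and $b,\sigma$ are locally Lipschitz. The noise is space-time white if $d=1$. If $d=2,3$, it is white in time and has a spatial covariance density $f$. We work with the integral form
\begin{align}\label{mild}
u(t,x)=I_0(t,x)&+\int_0^t[G(t-s)*b(u(s,\cdot))](x)\,ds\notag\\
&+\int_0^t\!\int_{\RR^d}G(t-s,x-dy)\,\sigma(u(s,y))\,W(ds,dy),
\end{align}
where $G$ is the fundamental solution and $I_0=G*v_0+\partial_tG*u_0$. We ask how fast the coefficients may grow before solutions blow up. The model case is
\begin{equation}\label{model}
b(z)=\theta_1|z|(\ln_+|z|)^\delta,\qquad \sigma(z)=\theta_2|z|(\ln_+|z|)^a,
\end{equation}
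with $\ln_+z=\ln(z\vee e)$. The answer involves an exponent $\nu\in(0,2]$ attached to the noise (see {\bf(H1)} below). It equals $1$ for white noise and $2-\beta$ for $f(x)=|x|^{-\beta}$.

Mueller \cite{Mu} obtained global solutions for $d=1,2$, $b=0$ and $a<1/2$. Millet and Sanz-Sol\'e \cite{MSS}, building on the parabolic results of \cite{DKZ}, covered $2a\le\delta<2$ for $d=1$ and $4a\le\delta<1/2$ for $d=2,3$. They work on a bounded domain or with compactly supported data, and restrict the constants in the cases of equality. Recently, Huang and Tao \cite{HT} reached the open ranges $\delta<2$, $a<(1+\bar\nu)/2$ for $d=3$, where $\bar\nu\le\nu$ depends on $f$. For the heat equation, Osgood conditions are studied in \cite{CFHS}.

In the converse direction, blow-up caused by the drift goes back to Keller \cite{Ke} when $\sigma=0$. It was established by Foondun and Nualart \cite{FN} for $d=1$ and constant $\sigma$; see also \cite{Ch} for second moments. Mueller and Richards \cite{MR} asked whether a superlinear multiplicative noise can by itself cause blow-up. This was proved in \cite{GLMNS} for the second order SDE obtained by suppressing the space variable. We know of no such result for \eqref{wave}.

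Our main results are Theorems \ref{th-global}, \ref{th-one} and \ref{th-sharp}. Informally, they say the following.
\smallskip

{\em Let $\lambda\ge1$ be non-decreasing, and suppose that
\[
|b(z)|\le(1+|z|)\lambda(|z|)^2,\qquad|\sigma(z)|\le(1+|z|)\lambda(|z|)^{(1+\nu)/2}.
\]
There is a unique solution on $\RR_+\times\RR^d$ provided that
\begin{equation}\label{osgood}
\int_1^\infty\frac{dz}{z\lambda(z)}=\infty .
\end{equation}
For white noise and Riesz covariances, if $\lambda$ is of logarithmic type and \eqref{osgood} fails, then either coefficient can cause blow-up by attaining its bound.}
\smallskip

Existence therefore holds for $\delta\le2$ and $a\le(1+\nu)/2$. No relation between $b$ and $\sigma$ is needed, and there is no condition on the initial values at infinity. For $d=1$ and $b=0$, the criterion is Osgood's test $\int^\infty dz/\sigma(z)=\infty$. Theorem \ref{th-one} also covers powers in dimension one.

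In Section \ref{s-global} we prove existence. We use weighted moment norms and Kolmogorov's theorem as in \cite{MSS}, with a truncation level that increases in time, in the spirit of \cite{Mu}. Section \ref{s-one} proves blow-up for $d=1$, using the martingale structure along characteristics \cite{CW,CN}. Section \ref{s-sharp} proves the optimality of \eqref{osgood}. Its main point is that the noise feeds energy into many directions at once, so that this energy cannot cancel. Section \ref{s-ex} contains examples, and Section \ref{s-app} collects facts on localization.

Some cases remain open. For $d=2,3$, we do not treat blow-up for power coefficients, nor the half-line $\delta=4a/(3-\beta)>2$ in \eqref{model}. For $d=3$, our existence theorem requires a bound on the local Lipschitz constants, as in \cite{MSS}. The theorem of \cite{HT} is stated under growth conditions only, although the estimates there also involve these constants.

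\section{Preliminaries and notations}

The measure $G(t)$ is non-negative, has mass $t$ and is supported in $\{|x|\le t\}$. Its Fourier transform is $\sin(t|\xi|)/|\xi|$. Its density is $\frac121_{\{|x|<t\}}$ if $d=1$ and $\frac1{2\pi}(t^2-|x|^2)_+^{-1/2}$ if $d=2$. If $d=3$, then $G(t)*G(t)$ has density $(8\pi|x|)^{-1}1_{\{|x|\le2t\}}$.

The covariance of $W$ is $\int\langle\varphi(t),\psi(t)\rangle_\cH\,dt$, where
\[
\langle\varphi,\psi\rangle_\cH=\iint\varphi(dx)\psi(dy)f(x-y)=\int\cF\varphi\,\overline{\cF\psi}\,d\mu .
\]
For $d=1$, $f=\delta_0$. For $d=2,3$, $f$ is a non-negative, locally integrable function. As in {\bf(h1)} of \cite{MSS}, we assume that the second equality holds for finite signed measures whose total variation has finite energy. The following hypotheses are in force throughout.
\smallskip

\noindent{\bf(H0)} $I_0$ is locally H\"older continuous on $\RR_+\times\RR^d$.

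\noindent{\bf(H1)} For some $\nu\in(0,2]$, $J(t):=\|G(t)\|_\cH^2\le C_Tt^\nu$ for all $t\le T<\infty$.

\noindent{\bf(H2)} If $d=3$, one of the following holds for some $\gamma\in(0,1)$:
\begin{enumerate}
\item[(a)] $|\xi|^{2\gamma}\mu\le\mu'$, where $\mu'$ is the spectral measure of another covariance density as above and $\int(1+|\xi|^2)^{-1}d\mu'<\infty$;
\item[(b)] $\int_{|z|\le R}|2f(z)-f(z+h)-f(z-h)|\,|z|^{-1}dz\le C_R|h|^{2\gamma}$ for $|h|\le1$ and all $R$.
\end{enumerate}
\smallskip

These follow from the assumptions on the data and the noise in \cite{MSS}, and also from those in \cite{HT}. Condition {\bf(h4)} of \cite{MSS} is not needed. Taking $t=1/r$ in {\bf(H1)} gives $\mu(|\xi|\le r)\le Cr^{2-\nu}$ for $r\ge1$. Hence
\begin{equation}\label{dalang}
\int(1+|\xi|)^{2\gamma-2}\mu(d\xi)<\infty,\qquad\gamma<\nu/2 .
\end{equation}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\|\cdot\|$ for that of $L^2(\RR^d)$. The constants $c,C>0$ may change from line to line. For a deterministic kernel $\Gamma$, a predictable field $Z$ and $p\ge2$, the inequalities of Burkholder and Minkowski give
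\begin{equation}\label{bdg}
\Big\|\iint\Gamma(s,dy)Z(s,y)W(ds,dy)\Big\|_p^2\le4p\int\big\||\Gamma(s)|\big\|_\cH^2\sup_y\|Z(s,y)\|_p^2\,ds .
\end{equation}
A continuous local martingale $N$ with $N_0=0$ satisfies
\begin{equation}\label{expo}
P\big(\exists t:\ |N_t|\ge x,\ \langle N\rangle_t\le y\big)\le2e^{-x^2/(2y)} .
\end{equation}

Let $\cC(t,x)=\{(s,y):0\le s\le t,\ |y-x|\le t-s\}$. A {\em solution} on such a cone, or on a time strip, is an adapted and a.s.\ continuous field that satisfies \eqref{mild} a.s.\ at each point of the set. The stochastic integral is defined by localization. Solutions are unique, and non-existence means that $|u|$ becomes unbounded with positive probability (see Section \ref{s-app}).

\section{Global solutions under an Osgood condition}\label{s-global}

\subsection{Qualitative moment estimates}

Fix $T>0$. We first allow the coefficients to depend on time, and assume the following.
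\smallskip

\noindent{\bf(L)} The functions $b(t,\cdot)$, $\sigma(t,\cdot)$ are Lipschitz, uniformly in $t\le T$. For a non-decreasing $\ell:[0,T]\to[1,\infty)$,
\[
|b(t,z)|\le\ell(t)^2(1+|z|),\qquad|\sigma(t,z)|\le\ell(t)^{(1+\nu)/2}(1+|z|).
\]
If $d=3$, their Lipschitz constants are at most $\ell(t)^2$ and $\ell(t)^{(1+\nu)/2}$. The term $I_0$ is replaced by a bounded H\"older continuous function on $[0,T]\times\RR^d$.
\smallskip

Under {\bf(L)}, Picard iteration gives a unique field that satisfies \eqref{mild} and has bounded moments of all orders (see \cite{Da} and \cite[Theorem 4.3]{DQ}). Set $\Lambda(t)=\int_0^t\ell(s)\,ds$ and
\[
\cN_t(Z)=\sup_{s\le t}\sup_xe^{-\kappa\Lambda(s)}\|Z(s,x)\|_p .
\]

\begin{lemma}\label{l-conv}
For $p\ge2$ there is $\kappa>0$, independent of $\ell$, such that for $t\le T$,
\[
\cN_t\Big(\int G*Z\,ds\Big)\le\tfrac14\cN_t(\ell^{-2}Z),\qquad
\cN_t\Big(\iint GZ\,dW\Big)\le\tfrac14\cN_t(\ell^{-(1+\nu)/2}Z),
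\]
where the integrals denote the two convolutions in \eqref{mild}.
\end{lemma}

\begin{proof}
For $s\le t$, put $y=\Lambda(t)-\Lambda(s)$. Then $(t-s)\ell(s)\le y$ and $dy=-\ell(s)\,ds$. Therefore
\[
\int_0^t(t-s)\ell(s)^2e^{-\kappa y}ds\le\kappa^{-2},\qquad
\int_0^t(t-s)^\nu\ell(s)^{1+\nu}e^{-2\kappa y}ds\le C\kappa^{-1-\nu}.
\]
Use Minkowski's inequality, \eqref{bdg} and {\bf(H1)}, and take $\kappa$ large.
\end{proof}

\subsection{Uniform bounds on moments}

\begin{prop}\label{p-sup}
Under {\bf(L)}, $u$ has a continuous version. There are $\kappa,C$, depending only on $T$, $I_0$ and the noise, such that
\[
E\Big(\sup_{s\le t,\,|x|\le T}|u(s,x)|\Big)\le C\ell(t)^2e^{\kappa\Lambda(t)},\qquad t\le T .
\]
\end{prop}

\begin{proof}
Let $\gamma<(\nu\wedge1)/2$ be positive and smaller than the H\"older exponent of $I_0$ and the exponent in {\bf(H2)}. Fix $p>16/\gamma$, take $\kappa$ from Lemma \ref{l-conv}, and set $M=\ell(t)^2e^{\kappa\Lambda(t)}$. The lemma gives
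\[
\cN_t(u)\le\sup|I_0|+\tfrac12(1+\cN_t(u)).
\]
Hence $\cN_t(u)\le C$, and $u$, $b(u)$, $\sigma(u)$ are bounded by $CM$ in $L^p(\Omega)$ up to time $t$.

\smallskip\noindent{\em Increments in space.} We claim that
\begin{equation}\label{space}
\|u(s,x+h)-u(s,x)\|_p\le CM|h|^\gamma,\qquad s\le t,\ |h|\le1 .
\end{equation}
Let $d\le2$ and $g_h(s,y)=|G(s,y+h)-G(s,y)|$. By \eqref{bdg}, it suffices to prove
\[
\int_0^T\big(\|g_h(s)\|_{L^1}^2+\|g_h(s)\|_\cH^2\big)ds\le C|h|^{2\gamma}.
\]
This is immediate for $d=1$. For $d=2$, the inequality
\[
|x_+^{-1/2}-y_+^{-1/2}|\le|x-y|^\gamma\big(x_+^{-1/2-\gamma}+y_+^{-1/2-\gamma}\big)
\]
gives $g_h(s,y)\le C|h|^\gamma(G_\gamma(s,y)+G_\gamma(s,y+h))$, where $G_\gamma(s,y)=(s^2-|y|^2)_+^{-1/2-\gamma}$. In terms of the Bessel function $J_{1/2-\gamma}$,
\[
|\cF G_\gamma(s)(\xi)|=cs^{1-2\gamma}(s|\xi|)^{\gamma-1/2}|J_{1/2-\gamma}(s|\xi|)|\le Cs^{-\gamma}(1+|\xi|)^{\gamma-1}.
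\]
The required bound follows from \eqref{dalang}.

Let $d=3$. As in \cite{DSS,HHN}, we transfer the increment to the coefficients. Write $\delta_hZ=Z(\cdot+h)-Z$, let $\tau_h$ be the translation of measures by $h$, and put
\[
\Phi_r=G(s-r,x-dy)\,\sigma(r,u(r,y)),\qquad\Psi_r=G(s-r,x-dy)\,\delta_h[\sigma(r,u(r,\cdot))](y).
\]
The increment of the stochastic integral has integrand $\tau_h\Psi_r+(\tau_h\Phi_r-\Phi_r)$. Moreover,
\begin{align*}
\|\tau_h\Phi_r-\Phi_r\|_\cH^2&=\int|e^{ih\cdot\xi}-1|^2|\cF\Phi_r|^2d\mu\\
&=\iint\Phi_r(dy)\Phi_r(dz)\,[2f-f(\cdot+h)-f(\cdot-h)](y-z).
\end{align*}
Use the first expression under {\bf(H2)}(a) and the second under {\bf(H2)}(b). In both cases, the $L^{p/2}(\Omega)$ norm is at most $C|h|^{2\gamma}\sup_y\|\sigma(r,u(r,y))\|_p^2$. The term $\tau_h\Psi_r$ and the drift are handled by Lemma \ref{l-conv} and the Lipschitz bounds. We obtain
\[
\cN_t(\delta_hu)\le C\ell(t)^2|h|^\gamma+\tfrac12\cN_t(\delta_hu),
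\]
which proves \eqref{space}.

\smallskip\noindent{\em Increments in time.} Let $\varrho_\eps$ be a smooth mollifier supported in $\{|x|\le\eps\}$, $\eps\le1$. By \eqref{space}, $\|u-\varrho_\eps*u\|_p\le CM\eps^\gamma$. Extend $G(s)*\varrho_\eps$ by $0$ for $s<0$. This kernel is supported in a fixed ball. Since $|\partial_s\cF G|\le1$, it is Lipschitz in $s$ with constant $C\eps^{-d}$. Thus \eqref{bdg} yields, for $s,s'\le t$ with $|s-s'|\le1$,
\[
\|u(s,x)-u(s',x)\|_p\le CM\big(|s-s'|^\gamma+\eps^\gamma+\eps^{-3}|s-s'|\big).
\]
The choice $\eps=|s-s'|^{1/4}$ gives the exponent $\gamma/4$. Since $p\gamma/4>d+1$, Kolmogorov's theorem applied to $u(s\wedge t,x)$ on $[0,T]\times\{|x|\le T\}$ finishes the proof.
\end{proof}

\subsection{Existence and uniqueness of a global solution}

\begin{theorem}\label{th-global}
Let $b,\sigma$ be locally Lipschitz. Let $\lambda:\RR_+\to[1,\infty)$ be non-decreasing and satisfy \eqref{osgood}. Assume that
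\[
|b(z)|\le(1+|z|)\lambda(|z|)^2,\qquad|\sigma(z)|\le(1+|z|)\lambda(|z|)^{(1+\nu)/2},\qquad z\in\RR .
\]
If $d=3$, assume also that the Lipschitz constants of $b$ and $\sigma$ on $[-z,z]$ are at most $\lambda(z)^2$ and $\lambda(z)^{(1+\nu)/2}$, for all $z>0$. Then \eqref{mild} has a unique solution on $\RR_+\times\RR^d$.
\end{theorem}

\begin{proof}
By Lemma \ref{l-loc}, it is enough to construct a solution on each cone $\cC=\cC(T,0)$. Multiply $I_0$ by a smooth cut-off equal to $1$ on $\cC$, and take $\kappa$ from Proposition \ref{p-sup}.

By \eqref{osgood}, $\sum_n1/\lambda(2^n)=\infty$. The series still diverges if we keep only those $n$ with $\lambda(2^n)\le n^2$. Given $m\ge1$, let $n_1<n_2<\cdots$ be the retained integers that are at least $m$. Define
\[
t_0=0,\qquad t_i=t_{i-1}+\frac{\ln2}{2\kappa\lambda(2^{n_i})},
\]
so that $t_i\to\infty$. For $t\in(t_{i-1},t_i]$, replace $b,\sigma$ by $b\circ\pi_i$, $\sigma\circ\pi_i$, where $\pi_i$ is the projection onto $[-2^{n_i},2^{n_i}]$. Then {\bf(L)} holds with $\ell=\lambda(2^{n_i})$ on this interval, and $e^{\kappa\Lambda(t_i)}=2^{i/2}\le2^{n_i/2}$.

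Let $u^m$ be the corresponding solution. Let $\tau_m$ be the first time at which $|u^m|$ reaches the current truncation level in $\cC$. Proposition \ref{p-sup} and Markov's inequality give
\[
P(\tau_m\le T)\le\sum_i2^{-n_i}\,Cn_i^4\,2^{n_i/2}\le C\sum_{n\ge m}n^42^{-n/2},
\]
which tends to $0$ as $m\to\infty$. Up to time $\tau_m$, $u^m$ solves \eqref{mild} on $\cC$. By Lemma \ref{l-loc} these fields are consistent, and so they define a solution on $\cC$.
\end{proof}

\section{Blow-up in dimension one}\label{s-one}

Here $d=1$, and we assume the following.
\smallskip

\noindent{\bf(B1)} $b\ge0$, and there are non-decreasing functions $g_b,g_\sigma:\RR_+\to\RR_+$ and constants $C_0,k,z_0\ge1$, $\eps>0$, such that:
\begin{enumerate}
\item $g(rz)\le C_0r^kg(z)$ for $r,z\ge1$ and $g=g_b,g_\sigma$;
\item $b(z)\le g_b(|z|)$ and $|\sigma(z)|\le g_\sigma(|z|)$ for all $z$;
\item $C_0b(z)\ge g_b(|z|)$ and $C_0|\sigma(z)|\ge g_\sigma(|z|)$ for $|z|\ge z_0$;
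\item $(g_b(z)/z)^{1/2}+g_\sigma(z)/z\ge(\ln z)^{1+\eps}$ for $z\ge z_0$.
\end{enumerate}

\subsection{An occupation estimate}

\begin{lemma}\label{l-occ}
On a compact interval, let $X=D+N$. Here $D$ is continuous, adapted and non-decreasing, $N$ is a continuous local martingale with bracket $V$, and both start at $0$. Let $\bar D,\bar V$ be the final values of $D,V$. Fix $M>0$ and $r\ge40$, and set $Z=\{|X|\le2Mr^{-4}\}$. Outside an event of probability $6e^{-r^2/128}$, if $M\le\bar D+\bar V^{1/2}<2M$ then
\[
\int_ZdV\le\tfrac14\bar V\quad\text{when }\bar V\ge M^2r^{-2},\qquad
\int_ZdD\le\tfrac14\bar D\quad\text{when }\bar V<M^2r^{-2}.
\]
\end{lemma}

\begin{proof}
Let $h=2Mr^{-4}$, and define $\varphi$ by $\varphi''=1_{[-h,h]}$ and $\varphi(0)=\varphi'(0)=0$. Then $|\varphi'|\le h$, so $N'=h^{-1}\int\varphi'(X)\,dN$ has bracket at most $V$. By \eqref{expo}, we may assume that $|N|,|N'|\le rM$ if $\bar V\le4M^2$, and that $|N|\le M/8$ if $\bar V<M^2r^{-2}$.

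In the first case of the statement, the It\^o--Tanaka formula gives
\[
\int_ZdV\le2h\big(2\bar D+\sup|N|+\sup|N'|\big)\le4M^2r^{-4}(4+2r)\le\tfrac14M^2r^{-2}.
\]
In the second case $\bar D\ge M(1-1/r)$. On $Z$ we have $D\le M/8+h\le\bar D/4$, and the claim follows since $D$ is continuous and monotone.
\end{proof}

\subsection{Non-existence of solutions}

\begin{theorem}\label{th-one}
Assume {\bf(B1)} and $\sigma(u_0(x_0))\ne0$. Then, for every $T>0$, equation \eqref{mild} has no solution on $\cC(T,x_0)$.
\end{theorem}

\begin{proof}
Take $x_0=0$, write $\cC_s=\cC(s,0)$, and suppose that $u$ is a solution on $\cC_T$. After decreasing $T$, there are $c_0,\eta_0>0$ such that $|\sigma(I_0+w)|\ge c_0$ on $\cC_T$ whenever $|w|\le2\eta_0$.

Let $m$ be a large integer and $H=2^{6m}$. Apply Girsanov's theorem with the bounded shift $H\operatorname{sgn}(\sigma(u))1_{\cC_T}$. Under an equivalent probability, $u$ solves \eqref{mild} with a new white noise and the drift $\tilde b=b+H|\sigma|$. We work under this probability and keep the notations $P$ and $W$. Condition {\bf(B1)} holds with $\tilde g_b=g_b+Hg_\sigma$ and the same constants. No constant below depends on $m$.

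For $z\in\cC_T$, write $u=I_0+D+N$, and set
\[
D(z)=\tfrac12\int_{\cC(z)}\tilde b(u),\qquad N(z)=\tfrac12\int_{\cC(z)}\sigma(u)\,dW,\qquad V(z)=\tfrac14\int_{\cC(z)}\sigma(u)^2 .
\]
We use the coordinates $\xi=t+x$, $\eta=t-x$. The tip of $\cC_s$ is $(s,s)$, and its upper sides are $\{(\xi,s):|\xi|\le s\}$ and $\{(s,\eta):|\eta|\le s\}$. Along either side, $N$ is a continuous local martingale with bracket $V$ (see Section \ref{s-app}). The function
\[
Y(s)=D(s,s)+V(s,s)^{1/2}
\]
is finite, continuous and non-decreasing.

\smallskip\noindent{\em Step 1: $P(Y(T/2)<2^m)\to0$ as $m\to\infty$.}
Let $M=2^m$, $h=M^{-4}$ and $\mathcal R=\cC_{T/2}\cap\{t\le h\}$. The area of $\mathcal R$ is at least $hT/2$. On $\{Y(T/2)<M\}$, Fubini's theorem gives $\int_{\mathcal R}D\le h^2M$ and $\int_{\mathcal R}V\le h^2M^2$. So the fraction of $\mathcal R$ on which $D>\eta_0$ or $V>1/M$ is $O(1/M)$. By \eqref{expo}, the expected fraction on which $|N|>\eta_0$ and $V\le1/M$ is also $O(1/M)$.

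Hence, outside an event of probability $O(1/M)$, $Y(T/2)<M$ implies that $|\sigma(u)|\ge c_0$ on half of $\mathcal R$. But then $Y(T/2)\ge c_0HhT/8>M$, which is impossible.

\smallskip\noindent{\em Step 2: exceptional sets at level $n\ge m$.}
Now let $M=2^n$, and define
\[
\lambda_n^2=\frac{\tilde g_b(M)}M+\frac{g_\sigma(M)^2}{M^2},\qquad
w=\frac{\tilde b(u)}{2M}+\frac{\sigma(u)^2}{4M^2},
\]
and $S_n=\{s\le T:M\le Y(s)<2M\}$. For large $m$ we have $cn^{1+\eps}\le\lambda_n\le M^{5k}$. Fix $0<\theta\le1/(40k)$ with $(1+\eps)(1-10k\theta)>1$, and put $r=\lambda_n^\theta$. Then $Mr^{-4}\ge M^{1/2}\ge z_0+\sup_{\cC_T}|I_0|$. By {\bf(B1)},
\begin{equation}\label{w}
w\le C(1+|u|/M)^{2k}\lambda_n^2,\qquad w\ge cr^{-8k}\lambda_n^2\quad\text{if }|u|\ge Mr^{-4}.
\end{equation}
Let $\Xi_n$ be the integral of $w$ over $\cC_T\cap\{|u|>rM,\ D\le2M,\ V\le4M^2\}$. On this set, $|N|\ge|u|-3M$. By \eqref{expo} and \eqref{w}, $E(\Xi_n)\le C\lambda_n^2e^{-r^2/16}$.

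Call $s$ {\em bad} if the conclusion of Lemma \ref{l-occ} fails on one of the upper sides of $\cC_s$. The expected measure of the set of bad $s$ is at most $12Te^{-r^2/128}$. By Markov's inequality, outside an event of probability $2/\lambda_n$,
\begin{equation}\label{good}
\Xi_n\le r^{-3}\qquad\text{and}\qquad|\{s\le T:\ s\text{ is bad}\}|\le1/\lambda_n .
\end{equation}

\smallskip\noindent{\em Step 3: the time spent at level $n$.}
Assume \eqref{good}, and let $s\in S_n$ not be bad. Let $E_s$ and $F_s$ be the sets of $\xi$ and of $\eta$, respectively, at which $|D+N|>2Mr^{-4}$ on the two upper sides of $\cC_s$. At these points, $|u|\ge Mr^{-4}$.

Consider on $\cC_s$ the measure with density $\sigma(u)^2/(4M^2)$ if $V(s,s)\ge M^2r^{-2}$, and with density $\tilde b(u)/(2M)$ otherwise. Its mass is at least $r^{-2}$. Its two marginals are the measures $dV/M^2$, or $dD/M$, along the two sides. By Lemma \ref{l-occ}, at most a quarter of the mass lies in $\{\xi\notin E_s\}$, and at most a quarter in $\{\eta\notin F_s\}$. Therefore
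\[
\int_{\cC_s\cap(E_s\times F_s)}w\ge\tfrac12r^{-2}.
\]
The points where $|u|>rM$ contribute at most $\Xi_n$. So \eqref{w} yields
\[
\tfrac14r^{-2}\le Cr^{2k}\lambda_n^2|E_s||F_s|,\qquad\text{whence}\qquad|E_s|+|F_s|\ge cr^{-k-1}\lambda_n^{-1}.
\]
Using the lower bound in \eqref{w}, we obtain
\[
\frac d{ds}\int_{\cC_s}w=\frac12\int_{-s}^s\big(w(\xi,s)+w(s,\xi)\big)d\xi\ge cr^{-9k-1}\lambda_n .
\]
On the other hand, $\int_{\cC_s}w=D(s,s)/M+V(s,s)/M^2\le6$ for $s\in S_n$. Together with \eqref{good}, this gives $|S_n|\le C\lambda_n^{-1+10k\theta}$.

By the choice of $\theta$, these bounds are summable. Thus, for large $m$, with positive probability both $Y(T/2)\ge2^m$ and $\sum_{n\ge m}|S_n|<T/2$. This is a contradiction, because the sets $S_n$, $n\ge m$, then cover $[T/2,T]$.
\end{proof}

The theorem applies to $b=0$ and $\sigma(z)=|z|^\alpha$ for every $\alpha>1$. Since $T$ may be arbitrarily small, it also applies to the equation on a circle or an interval.

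\section{Optimality of the Osgood condition}\label{s-sharp}

In this section, either $d=\beta=1$ and the noise is white, or $d=2,3$ and $f(x)=|x|^{-\beta}$ with $0<\beta<2$. Then $\nu=2-\beta$ and $J(t)=ct^\nu$.

\subsection{Lower bounds on the energy}

We first study
\begin{equation}\label{lin}
\partial_t^2u=\Delta u+B+\Sigma\dot W,
\end{equation}
where $B,\Sigma$ are predictable processes with values in $L^2(\RR^d)$. If $u$ solves \eqref{lin}, then $u(t/j,x/j)$ solves it with the terms $j^{-2}B(t/j,x/j)$ and $j^{-(1+\nu)/2}\Sigma(t/j,x/j)$, and a noise with the same law.

Fix $s=12\nu/25$. For $\bu=(u,\dot u)\in H^s\times H^{s-1}$, set
\[
|\bu|_s^2=\|\nabla u\|_{H^{s-1}}^2+\|\dot u\|_{H^{s-1}}^2 .
\]
This seminorm is preserved by the free wave group $S(t)$. Define $\rho_j$ by $\cF\rho_j(\xi)=e^{-|\xi|^2/j^2}$, and let $\rho=\rho_1$. By Plancherel's identity,
\begin{equation}\label{sob}
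\|u\|_{H^s}\le C(\|u\|+|\bu|_s),\qquad\|u-\rho_k*u\|\le Ck^{-s}|\bu|_s\quad(k\ge1).
\end{equation}
Since $2-2s>\beta$, we have $\sup_\xi\int(1+|\xi+\zeta|^2)^{s-1}\mu(d\zeta)<\infty$. Hence $\mathbf M_t=\int_0^tS(-r)(0,\Sigma_rW(dr))$ is a continuous local martingale in $H^s\times H^{s-1}$. For bounded stopping times $\tau$,
\begin{equation}\label{hs}
\begin{gathered}
\sup_{t\le\tau}|\bu(t)|_s\le|\bu(0)|_s+\int_0^\tau\|B_r\|\,dr+\sup_{t\le\tau}|\mathbf M_t|_s,\\
\Big\|\sup_{t\le\tau}|\mathbf M_t|_s\Big\|_p\le C_p\Big\|\Big(\int_0^\tau\|\Sigma_r\|^2dr\Big)^{1/2}\Big\|_p .
\end{gathered}
\end{equation}
Next, $\iint\Sigma(x)\Sigma(y)f(x-y)(G(r)*G(r))(x-y)\,dx\,dy\le J(r)\|\Sigma\|^2$. So, if $\|\Sigma\|\le C_1$, the stochastic convolution $N$ started at time $t_0$ satisfies
\begin{equation}\label{l2}
\big\|\,\|N(t)\|\,\big\|_p\le C_pC_1(t-t_0)^{(1+\nu)/2}.
\end{equation}

The energy at frequencies up to $j$, and the rate at which the noise feeds it, are
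\begin{align*}
Q_j(\bu)&=j^{-2}\big(\|\rho_j*\nabla u\|^2+\|\rho_j*\dot u\|^2\big),\\
\Theta_j(g)&=j^{-2}\iint g(x)g(y)f(x-y)(\rho_j*\rho_j)(x-y)\,dx\,dy .
\end{align*}
For $g\ge0$ and $k\ge2j$,
\begin{equation}\label{theta}
cj^{-\nu}(j/k)^{d-\beta}\|\rho_k*g\|^2\le\Theta_j(g)\le Cj^{-\nu}\|g\|^2 .
\end{equation}
Indeed, for white noise $\Theta_j(g)=cj^{-1}\|g\|^2$. For Riesz kernels, use Young's inequality and the bound $|x|^{-\beta}e^{-j^2|x|^2/8}\ge ck^\beta e^{-k^2|x|^2/8}$.

\begin{prop}\label{p-energy}
Let $B=0$, $\Sigma\ge0$ and $\|\Sigma_t\|\le1$ for all $t$. Set $A_j(t)=\int_0^t\Theta_j(\Sigma_r)\,dr$. There are $c,C,\theta>0$ such that, for all initial values and all $j,R\ge1$,
\[
P\big(\exists t:\ A_j(t)\ge Rj^{-1-\nu},\ Q_j(\bu(t))<A_j(t)/32\big)\le Ce^{-cR^\theta}.
\]
\end{prop}

\begin{proof}
The scaling $u\mapsto j^{(1+\nu-d)/2}u(t/j,x/j)$ preserves the bound on $\Sigma$, and turns $j^{1+\nu}(Q_j,A_j)$ into $(Q_1,A_1)$. So let $j=1$ and drop the index. By summing over dyadic values, it suffices to prove that, for large $\bar A$,
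\begin{equation}\label{dyadic}
P\big(\exists t:\ \bar A\le A(t)\le2\bar A,\ Q(\bu(t))<A(t)/32\big)\le Ce^{-c\bar A^\theta}.
\end{equation}

\smallskip\noindent{\em Dimensions $2$ and $3$.}
Let $\omega=(-\Delta)^{1/2}$ and
\[
X_t=\rho*\big(\cos(t\omega)\omega u-\sin(t\omega)\dot u,\ \sin(t\omega)\omega u+\cos(t\omega)\dot u\big).
\]
This is a martingale in $L^2\times L^2$ whose squared norm is $Q$. Its bracket operator $\Gamma_t$ is given by
\[
\langle\Gamma_t\phi,\phi\rangle=\int_0^t\|\Sigma_r\phi_r\|_\cH^2\,dr,\qquad\phi_r=\rho*\big(\cos(r\omega)\phi^2-\sin(r\omega)\phi^1\big),
\]
for $\phi=(\phi^1,\phi^2)$. Its trace is $A(t)$. We claim that, for some $\theta>0$,
\begin{equation}\label{op}
\|\Gamma_t\|_{\rm op}\le CA(t)^{1-\theta}.
\end{equation}

Let $\phi$ have norm $1$. For $m\in\mathbb Z^d$, let $g_m$ be the restriction of $\Sigma_r$ to the cube $m+[0,1)^d$, and let $a_m$ be the supremum of $|\phi_r|$ on this cube. By Sobolev's inequality, $\sum a_m^2\le C\|\phi_r\|_{H^2}^2\le C$. Since $\Sigma\ge0$,
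\[
\sum_m\|g_m\|_\cH^2\le C\Theta(\Sigma_r),\qquad
\langle g_m,g_{m'}\rangle_\cH\le C(1+|m-m'|)^{-\beta}\|g_m\|_\cH\|g_{m'}\|_\cH .
\]
The second bound is the Cauchy--Schwarz inequality for neighbouring cubes. For distant cubes, it follows from $\|g_m\|_{L^1}\le C\|g_m\|_\cH$. Consequently, for any $L\ge1$,
\begin{align*}
\|\Sigma_r\phi_r\|_\cH^2&\le C\Theta(\Sigma_r)\Big(\sum_{m,m'}(1+|m-m'|)^{-2\beta}a_m^2a_{m'}^2\Big)^{1/2}\\
&\le C\Theta(\Sigma_r)\big(L^d\|\phi_r\|_{L^\infty}^2+L^{-2\beta}\big)^{1/2}.
\end{align*}
Optimizing in $L$ gives the bound $C\Theta(\Sigma_r)\|\phi_r\|_{L^\infty}^{\alpha}$, with $\alpha=2\beta/(d+2\beta)$.

Strichartz's inequality \cite{St} states that $\|e^{it\omega}g\|_{L^q(\RR^{1+d})}\le C\|g\|_{\dot H^{1/2}}$ for $q=2(d+1)/(d-1)$. Writing $\rho=\rho_{\sqrt2}*\rho_{\sqrt2}$, we deduce $\int\|\phi_r\|_{L^\infty}^q\,dr\le C$. Since $\Theta(\Sigma_r)\le C$, H\"older's inequality gives \eqref{op} with $\theta=\alpha/q$.

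We now use the method of mixtures (see \cite{PKL}), with an imaginary parameter. Choose $a=C\bar A^{1-\theta}$ so that $\|\Gamma_t\|_{\rm op}\le a/2$ while $A\le2\bar A$, and stop when $A$ reaches $2\bar A$. Let $X',\Gamma'$ be the projections of $X,\Gamma$ onto the first $n$ vectors of an orthonormal basis. Integrate the martingales $\exp(i\langle\zeta,X'_t\rangle+\frac12\langle\Gamma'_t\zeta,\zeta\rangle)$ in $\zeta$ against the Gaussian law $N(0,a^{-1}I)$. The result is the positive martingale
\[
\det(I-\Gamma'_t/a)^{-1/2}\exp\Big(-\tfrac12\big\langle(aI-\Gamma'_t)^{-1}X'_t,X'_t\big\rangle\Big).
\]
It starts at a value at most $1$, and it is at least $\exp\big((\frac12\operatorname{tr}\Gamma'_t-Q)/a\big)$. On the event in \eqref{dyadic}, its supremum exceeds $e^{\bar A/(4a)}$ for all large $n$. Doob's inequality and Fatou's lemma prove \eqref{dyadic}.

\smallskip\noindent{\em Dimension $1$.}
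There is no dispersion, and we use the two characteristic directions instead. For each $y$, the process $X^\pm_t(y)=\rho*(\dot u\pm\partial_xu)(t,y\mp t)$ is a martingale with bracket
\[
V^\pm_t(y)=\int_0^t\!\int\rho(y\mp r-x)^2\,\Sigma_r(x)^2\,dx\,dr .
\]
We have $2Q=\|X^+\|^2+\|X^-\|^2$ and $\int V^\pm_t\,dy=A(t)$. For $a>0$, let $E^\pm_a=\{y:V_t^\pm(y)\ge a\}$. Then $|E_a^\pm|\le A/a$.

For each $y$, stop the martingale $a\big(1-e^{V^\pm/(2a)}\cos(X^\pm/\sqrt a)\big)$ when $V^\pm(y)$ reaches $a$. It starts at a non-negative value. It is at most $(X^\pm)^2-V^\pm/2$ before being stopped, and at most $3a$ afterwards. Its integrand with respect to $X^\pm(y)$ is bounded by $\sqrt{ea}$. Integrating in $y$, we obtain
\begin{equation}\label{cos}
\|X^\pm_t\|^2\ge\frac12\int_{\RR\setminus E_a^\pm}V_t^\pm\,dy-3a|E_a^\pm|+M^{\pm,a}_t,
\end{equation}
where, by the stochastic Fubini theorem, $M^{\pm,a}$ is a martingale starting at $0$ with bracket at most $CaA$.

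Let $\chi^\pm=\|\rho\|^{-2}\rho^2*1_{E_a^\pm}$. These functions take values in $[0,1]$, so $\chi^++\chi^-\le1+\chi^+\chi^-$. Also $\int\sup_x\rho(y-r-x)^2\rho(y'+r-x)^2\,dr\le C$ for all $y,y'$. Using $\|\Sigma_r\|\le1$, we get
\begin{align*}
\sum_\pm\int_{E_a^\pm}V_t^\pm\,dy&=\|\rho\|^2\int_0^t\!\int\big(\chi^+(x+r)+\chi^-(x-r)\big)\Sigma_r(x)^2\,dx\,dr\\
&\le A+C|E_a^+||E_a^-|\le A+CA^2/a^2 .
\end{align*}
If $A\le2\bar A$, $a\ge\bar A^{2/3}$ and $\bar A$ is large, this is at most $3A/2$. The two integral terms of \eqref{cos}, with their factor $\frac12$, then add up to at least $A/4$.

Take $a_l=2^l\bar A^{2/3}$ for $1\le l\le96$. Since $\sum_la_l|E^\pm_{a_l}|\le2A$, at each time there is an $l$ with $3a_l(|E^+_{a_l}|+|E^-_{a_l}|)\le A/8$. By \eqref{expo}, outside an event of probability $Ce^{-c\bar A^{1/3}}$, all the martingales $M^{\pm,a_l}$ stay above $-\bar A/32$ while $A\le2\bar A$. Then \eqref{cos} gives $2Q\ge A/16$ whenever $\bar A\le A\le2\bar A$. This proves \eqref{dyadic}.
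\end{proof}

\subsection{Growth produced by the noise}

The next result says that a bounded $\Sigma$ cannot dominate $|u|$ for long. It is essential below that the exponent $11/21$ exceeds $1/2$.

\begin{prop}\label{p-growth}
Let $C_1,K\ge1$, and let $u$ solve \eqref{lin}. Assume that a.s., for all $t$,
\[
\Sigma_t\ge0,\quad\|\Sigma_t\|\le C_1,\quad\|B_t\|\le K^{-2-2/\nu},\quad\|u(0)\|\ge\tfrac12,\quad|\bu(0)|_s\le K^{11/21}.
\]
Then, for every $p$,
\[
P\Big(\sup_{t\le K}\big\|(|u(t)|-C_1\Sigma_t)_+\big\|\le K^{-2/\nu}\Big)\le C(p,C_1)K^{-p}.
\]
\end{prop}

\begin{proof}
We may assume that $K$ is large. Define $j$ by $K=j^{21\nu/20}$, so that $K^{-2/\nu}\le j^{-2}$. Up to time $K$, the contribution of $B$ to $u$ has $L^2$ norm at most $K^{-2/\nu}$. We subtract it, and thus assume $B=0$. On the event in the statement, we then have
\begin{equation}\label{dom}
\|\rho_k*u(t)\|\le C_1\|\rho_k*\Sigma_t\|+2j^{-2},\qquad t\le K,\ k>0 .
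\end{equation}

Consider the intervals $I_*=[0,j^{-1/4}]$ and $I_i=[i/j,(i+1)/j]\subset[1,K]$. On each such interval $I$, write $u=w_I+N_I$. Here $w_I$ is the free wave with the data of $u$ at the left endpoint, and $N_I$ is the stochastic convolution started there. Use \eqref{l2} with a high moment, and Proposition \ref{p-energy} for $u/C_1$ with $R=j^{1/5}$. Outside an event of probability $C_pK^{-p}$, we obtain
\begin{align}
&\int_I\|N_I\|^2dt\le j^{1/8}|I|^{2+\nu}\quad\text{for all these intervals},\label{err}\\
&Q_j(\bu(t))\ge A_j(t)/32\quad\text{whenever }A_j(t)\ge C_1^2j^{1/5-1-\nu}.\label{prot}
\end{align}
We show that \eqref{dom}--\eqref{prot} are incompatible.

For $h>0$, $\omega\ge0$ and $x,y\in\mathbb C$,
\begin{equation}\label{obs}
\int_0^h\Big|x\cos t\omega+y\frac{\sin t\omega}\omega\Big|^2dt\ge ch\Big(|x|^2+\frac{|y|^2}{h^{-2}+\omega^2}\Big).
\end{equation}
To see this, reduce to $h=1$. The Gram matrix of $\cos t\omega$ and $(1+\omega^2)^{1/2}\omega^{-1}\sin t\omega$ is positive definite, is continuous in $\omega$, and tends to $\frac12I$ as $\omega\to\infty$.

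Take $k=j^{7/6}$. Then $k^{-s}|\bu(0)|_s\le j^{-\nu/100}$, so \eqref{sob} gives $\|\rho_k*u(0)\|\ge1/4$. By \eqref{obs}, $\int_{I_*}\|\rho_k*w_{I_*}\|^2dt\ge c|I_*|$. The errors in \eqref{dom} and \eqref{err} are $o(|I_*|)$. Hence $\int_{I_*}\|\rho_k*\Sigma\|^2dt\ge cj^{-1/4}$, and \eqref{theta} yields
\[
A_j(1)\ge cj^{-\nu}j^{-1/2}j^{-1/4}=cj^{1/4-1-\nu}.
\]
So \eqref{prot} applies at all times $t\ge1$.

Now take $k=2j$. By \eqref{obs} and \eqref{prot},
\[
\int_{I_i}\|\rho_{2j}*w_{I_i}\|^2dt\ge cj^{-1}Q_j(\bu(i/j))\ge cj^{-1}A_j(i/j).
\]
The errors in \eqref{dom} and \eqref{err} are $O(j^{-1}j^{1/8-1-\nu})$, which is of smaller order. Using \eqref{theta} again, we get
\[
A_j((i+1)/j)\ge(1+cj^{-1-\nu})A_j(i/j).
\]
There are at least $jK/2$ intervals $I_i$. Thus $A_j(K)\ge cj^{-3}\exp(cj^{\nu/20})$. This contradicts the bound $A_j(K)\le CK$ given by \eqref{theta}.
\end{proof}

\subsection{Non-existence of solutions}

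We introduce the following hypothesis.
\smallskip

\noindent{\bf(B2)} The function $\lambda:\RR_+\to[1,\infty)$ is non-decreasing, $\lambda(z^2)\le C\lambda(z)$ for $z\ge1$, and \eqref{osgood} fails. Set $\bar b(z)=|z|\lambda(|z|)^2$ and $\bar\sigma(z)=|z|\lambda(|z|)^{(1+\nu)/2}$. For some $\eps\in(0,1)$, one of the following holds:
\begin{enumerate}
\item $0\le\sigma\le C\bar\sigma$, $\ \sigma\ge c\bar\sigma$ for large $|z|$, and $|b|\le C\bar b\,(\ln_+|z|)^{-\eps}$;
\item $0\le b\le C\bar b$, $\ b\ge c\bar b$ for large $|z|$, and $0\le\sigma\le C\bar\sigma\,(\ln_+|z|)^{-\eps}$.
\end{enumerate}

\begin{theorem}\label{th-sharp}
Assume {\bf(B2)}. Let $u_0,v_0\in C_c^\infty(\RR^d)$, with $\sigma(u_0)\not\equiv0$. Then, for every $T>0$, equation \eqref{mild} has no solution on $[0,T]\times\RR^d$.
\end{theorem}

\begin{proof}
Suppose that $u$ is a solution. Since $b(0)=\sigma(0)=0$, it is supported in a fixed ball (see Section \ref{s-app}). By the stochastic Fubini theorem, it solves \eqref{lin} with $B=b(u)$ and $\Sigma=\sigma(u)$. Fix $\bar q>2$ with $H^s\subset L^{\bar q}$.

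\smallskip\noindent{\em Step 1: rescaling.}
By {\bf(B2)}, $\lambda(z)\le C(\ln_+z)^C$. The numbers $\lambda_n=\frac1n\sum_{i=1}^n\lambda(2^i)$ satisfy
\[
c\lambda(2^n)\le\lambda_n\le\lambda(2^n),\qquad1\le\lambda_{n+1}/\lambda_n\le1+C/n,\qquad\sum_n1/\lambda_n<\infty .
\]
Given a stopping time $T'$, the {\em solution at scale $n$} is
\[
U(t,x)=2^{-n}u(T'+t/\lambda_n,\,x/\lambda_n),\qquad\bU=(U,\partial_tU).
\]
It is supported in a ball of radius $C\lambda_n$, and it solves \eqref{lin} with
\[
B=2^{-n}\lambda_n^{-2}b(2^nU),\qquad\Sigma=2^{-n}\lambda_n^{-(1+\nu)/2}\sigma(2^nU).
\]
Passing from scale $n$ to scale $n+1$ multiplies $\|U\|$ and $|\bU|_s$ by $\frac12+O(1/n)$.

Let $(F,F')=(\Sigma,B)$ in case (1) and $(F,F')=(B,\Sigma)$ in case (2). For large $n$, the following bounds hold.
\begin{itemize}
\item Where $|U|<2^{-n/2}$, both $F$ and $F'$ are $O(2^{-n/2})$.
\item Where $2^{-n/2}\le|U|\le2^n$, we have $c|U|\le F\le C|U|$ and $|F'|\le Cn^{-\eps}|U|$.
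\item Where $|U|>2^n$, we have $F\ge c|U|$ and $F+|F'|\le C2^{-cn}|U|^{\bar q/2}$.
\end{itemize}
By \eqref{sob}, there is therefore a constant $C_1\ge1$ such that, as long as $\|U\|\le2$ and $|\bU|_s\le n$,
\begin{equation}\label{F}
F\ge0,\quad\|F\|\le C_1,\quad\|F'\|\le C_1n^{-\eps},\quad\|(|U|-C_1F)_+\|\le2^{-n/4}.
\end{equation}

\smallskip\noindent{\em Step 2: reaching a high level.}
Let $\psi=f*\rho$, which is positive and bounded, and let $g=\psi\,\sigma(u_0)\ge0$. Fix $L>0$. We claim that any given neighbourhood of $(u_0,v_0+Lg)$ in $H^s\times H^{s-1}$ contains $\bu(h)$ with positive probability, for all small $h>0$.

By Girsanov's theorem, an equivalent probability $P_h$ adds the drift $(L/h)\psi\sigma(u)$ on $[0,h]$. Stop the process when $\|u-u_0\|_{H^s}=1$. Until then, $b(u)$ and $\sigma(u)$ are bounded in $L^2$. The operator $G(t)*$ has norm $O(t^{1-s})$ from $L^2$ to $H^s$, and the martingale $\mathbf M$ is $O(\sqrt h)$ on $[0,h]$. Hence $\sup_{t\le h}\|u(t)-u_0\|_{H^s}\to0$ in $P_h$-probability. The map $w\mapsto\sigma(w)$ is continuous from $H^s$ to $L^2$. Duhamel's formula for $\dot u$ then gives $\dot u(h)\to v_0+Lg$ in $H^{s-1}$, in $P_h$-probability. This proves the claim.

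Let $m$ be large, and let $C_2$ be a constant to be fixed. At scale $m$, the state $(0,Lg)$ becomes a state $(0,\tilde g)$. Choose $L$ so that $\|\tilde g\|=C_2$. The state $(u_0,v_0)$ becomes exponentially small in $m$. So, for some $h\le T/4$, with positive probability the solution at scale $m$ started at time $h$ has its initial state within $1/m$ of $(0,\tilde g)$. Since $\lambda_m\to\infty$, we have $\|G(1)*\tilde g\|\to C_2$. The free evolution of this initial state thus has $L^2$ norm at least $C_2/2$ at time $1$.

Run $U$ until $\|U\|=1$, or $|\bU|_s=m$, or $t=1$, and set $B,\Sigma$ to zero afterwards. By \eqref{F}, \eqref{hs} and \eqref{l2}, with conditional probability at least $1/2$, the terms $B$ and $\Sigma$ contribute at most $C_3$ to $\|U(1)\|$ and to $\sup_{t\le1}|\bU|_s$. The constant $C_3$ does not depend on $C_2$ or $m$. Take $C_2=2C_3+4$. For large $m$, the run must then end with $\|U\|=1$.

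We have found a stopping time $T_m$ and an event $\Omega_m\in\cF_{T_m}$ of positive probability, on which
\[
T_m\le T/2,\qquad\|U\|=1,\qquad|\bU|_s\le C_4\quad\text{at time $T_m$ and scale $m$},
\]
with $C_4$ independent of $m$. From now on, we condition on $\Omega_m$.

\smallskip\noindent{\em Step 3: the iteration.}
Let $K_n$ be numbers to be specified. Stage $n\ge m$ starts at time $T_n$, at scale $n$, with $\|U(0)\|\in[\frac12,\frac32]$. Put $h_n=|\bU(0)|_s$. Let $\tau_n$ be the first time $t$ at which
\[
\|U(t)\|=2,\quad\text{or}\quad|\bU(t)|_s\ge n,\quad\text{or}\quad t=K_n,\quad\text{or}\quad T_n+t/\lambda_n=T .
\]
The stage {\em succeeds} if only the first alternative occurs. In that case, stage $n+1$ starts at $T_{n+1}=T_n+\tau_n/\lambda_n$, and
\begin{equation}\label{contr}
h_{n+1}\le\tfrac23|\bU(\tau_n)|_s .
\end{equation}
After a failure, we set all later $h_n$ and $\tau_n$ equal to $0$.

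If every stage succeeds, then $T_n\le T$ and $\|u(T_n)\|\ge2^{n-1}\lambda_n^{-d/2}\to\infty$. This is impossible for a continuous field with compact support. It remains to show that, for large $m$, every stage succeeds with positive probability.

\smallskip\noindent{\em Step 4: case (1).}
Take $K_n=n^{\eps\nu/7}$. For large $n$ and $K\le K_n$, we have $C_1n^{-\eps}\le K^{-2-2/\nu}$ and $2^{-n/4}\le K^{-2/\nu}$. By \eqref{F}, Proposition \ref{p-growth} applies conditionally on $\cF_{T_n}$, with $B,\Sigma$ set to zero after $\tau_n$. Since $\tau_n\le K_n$, it gives, for every $p$,
\[
P(\tau_n\ge K\mid\cF_{T_n})\le C_pK^{-p}\qquad\text{for all }K\ge1\vee h_n^{21/11}.
\]
Hence $\|\tau_n^{1/2}\|_p\le C_p(1+\|h_n\|_p^{21/22})$. By \eqref{hs}, \eqref{F} and $K_nn^{-\eps}\le1$,
\[
\Big\|\sup_{t\le\tau_n}|\bU(t)|_s\Big\|_p\le\|h_n\|_p+C_p\big(1+\|h_n\|_p^{21/22}\big).
\]
With \eqref{contr}, this yields $\|h_{n+1}\|_p\le\frac34\|h_n\|_p+C_p$. Therefore all moments of $h_n$, $\tau_n$ and $\sup_{t\le\tau_n}|\bU|_s$ are bounded, uniformly in $m$ and $n\ge m$.

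By Markov's inequality, stage $n$ ends through the second or third alternative with probability $O(n^{-2})$. The fourth alternative requires $\sum_{n\ge m}\tau_n/\lambda_n\ge T/2$. This has probability $O(\sum_{n\ge m}1/\lambda_n)$. So the total probability of failure tends to $0$ as $m\to\infty$.

\smallskip\noindent{\em Step 5: case (2).}
Take $K_n=\bar K:=C_5\ln\bar h$, with constants $C_5$ and $\bar h\ge C_4$ to be fixed. Let $\phi(x)=\exp(-c_0(1+|x|^2)^{1/2})$, with $c_0>0$ so small that $|\Delta\phi|\le\phi/(2C_1)$. In stage $n$, put
\[
y(t)=\phi*U(t),\qquad D_t=\int_0^t\phi*|U(r)|\,dr,\qquad e_n=\|(\dot y(0))_-\| .
\]
We have $\dot y(t)=\dot y(0)+\int_0^t(\Delta\phi*U+\phi*B)\,dr+\int_0^t\phi*(\Sigma_rW(dr))$. By \eqref{F}, $\|\Sigma\|\le C_1n^{-\eps}$. So, outside an event of conditional probability $O(n^{-2})$, the last martingale has norm at most $n^{-\eps/2}$ and $|\mathbf M|_s\le1$ up to time $\tau_n$. We discard these events. Then \eqref{F} gives, for $t\le\tau_n$,
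\begin{equation}\label{mono}
\dot y(t)\ge\frac{D_t}{2C_1}-\mathcal E_t,\qquad\mathcal E_t\ge0,\qquad\|\mathcal E_t\|\le\eta_n:=e_n+2n^{-\eps/2}.
\end{equation}
The same inequality holds during the run in Step 2, where $\tilde g\ge0$. After a slight reduction of $\Omega_m$, we may thus assume $e_m\le Cm^{-\eps/2}$.

Suppose that $h_n\le\bar h$. By \eqref{hs}, $|\bU|_s\le\bar h+C_1\bar K+1\le\frac65\bar h$ up to time $\tau_n$, provided $\bar h$ is large. This excludes the second alternative, and gives $h_{n+1}\le\bar h$. The change of scale replaces $\phi$ by a dilate with ratio $1+O(1/n)$. Hence \eqref{mono} gives $e_{n+1}\le\frac23\eta_n+C\bar h/n$. By induction, $h_n\le\bar h$ and $\eta_n\le C(\bar h)m^{-\eps/2}$ at every stage that is reached.

Suppose now that $\tau_n=\bar K$. For $k=C\bar h^{1/s}$, \eqref{sob} gives $\|\rho_k*U(0)\|\ge1/4$, while $\|\rho_k*\partial_tU\|\le Ck\bar h$. So $\|\int_0^t\rho_k*U\,dr\|\ge t/8$ for $t=c/(k\bar h)$. Since $\rho_k\le Ck^d\phi$, we get $\|D_1\|\ge c\bar h^{-C}$, with $c,C$ independent of $\bar h$ and $C_5$.

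Let $L=2\sqrt{C_1}$. Since $|y|\le\phi*|U|$, \eqref{mono} implies, for $t+2L\le\bar K$,
\[
D_{t+2L}\ge D_t+\int_t^{t+L}\big(y(r+L)-y(r)\big)dr\ge3D_t-\int_t^{t+L}\!\!\int_r^{r+L}\mathcal E_{r'}\,dr'dr .
\]
For large $m$, $L^2\eta_n\le\|D_1\|$. Hence $\|D_{t+2L}\|\ge2\|D_t\|$ for $t\ge1$, and
\[
c\bar h^{-C}2^{\bar K/(2L)}\le\|D_{\bar K}\|\le C\bar K .
\]
This is false if we fix first $C_5$ and then $\bar h$ large enough. So the third alternative does not occur. The fourth is excluded once $\bar K\sum_{n\ge m}1/\lambda_n<T/2$. Therefore every stage succeeds, outside an event of probability $O(1/m)$.
\end{proof}

\section{Examples}\label{s-ex}

\subsection{Covariance densities}
Let $d=2,3$. In the examples below, {\bf(H1)} is a direct computation, also given in \cite{MSS}. We check {\bf(H2)}(a) with a small $\gamma$.

For the {\em Riesz kernel} of order $\beta\in(0,2)$, $\nu=2-\beta$. We take for $\mu'$ a multiple of the spectral measure of the Riesz kernel of order $\beta+2\gamma$.

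For the {\em Bessel kernel}, $\mu(d\xi)=(1+|\xi|^2)^{-\kappa/2}d\xi$ with $\kappa>d-2$. Then $\nu=\kappa-d+2$ if $\kappa<d$, and any $\nu<2$ is admissible otherwise. The measure $\mu'$ is obtained by replacing $\kappa$ by $\kappa-2\gamma$.

For the {\em fractional kernel} $\prod_i|x_i|^{2H_i-2}$, with $\frac12<H_i<1$ and $\sum_iH_i>d-1$, we have $\nu=2(\sum_iH_i-d+1)$. Since $|\xi|^{2\gamma}\le\sum_i|\xi_i|^{2\gamma}$, we take for $\mu'$ a sum of measures of the same type, with one $H_i$ lowered by $\gamma$ in each.

\subsection{Logarithmic coefficients}

\begin{cor}
Let $b,\sigma$ be given by \eqref{model}, with $\theta_1,\theta_2>0$ and $\delta,a\ge0$. Let $u_0,v_0\in C_c^\infty(\RR^d)$ and $u_0\not\equiv0$.
\begin{enumerate}
\item If $d=1$, there is a global solution if and only if $\delta\le2$ and $a\le1$.
\item Let $d=2,3$ and $f(x)=|x|^{-\beta}$, $0<\beta<2$. Assume that $(\delta,a)$ is not on the half-line $\delta=4a/(3-\beta)>2$. Then there is a global solution if and only if $\delta\le2$ and $a\le(3-\beta)/2$.
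\end{enumerate}
In these cases, when there is no global solution, blow-up has positive probability in every interval $[0,T]$.
\end{cor}

\begin{proof}
Let $\alpha=\max(\delta/2,\,2a/(1+\nu))$ and $\lambda=C(\ln_+z)^\alpha$. If $\alpha\le1$, apply Theorem \ref{th-global}. If $\alpha>1$, apply Theorem \ref{th-one} when $d=1$, and Theorem \ref{th-sharp} when $d=2,3$.
\end{proof}

Theorems \ref{th-global} and \ref{th-sharp} also decide finer scales. For instance, let $d=1$, $b=0$ and $\sigma(z)=|z|\ln_+|z|\,(\ln_+\ln_+|z|)^a$ with $a\ge0$. With initial values as in the corollary, there is a global solution if and only if $a\le1$.

\section{Appendix: localization in light cones}\label{s-app}

\begin{lemma}\label{l-loc}
Let $b,\sigma$ be locally Lipschitz. Let $u,\tilde u$ be continuous adapted fields on a cone $\cC$ that satisfy \eqref{mild} up to a stopping time $\tau$. Then a.s.\ $u=\tilde u$ on $\cC\cap\{t\le\tau\}$.
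\end{lemma}

\begin{proof}
Let $\tau'$ be the minimum of $\tau$ and the first time at which $|u|\vee|\tilde u|$ reaches $N$ in $\cC$. Put
\[
\varphi(t)=\sup_{x:\,(t,x)\in\cC}E\big(1_{\{t\le\tau'\}}|u(t,x)-\tilde u(t,x)|^2\big).
\]
This function is bounded. Since $\cC(t,x)\subset\cC$ for $(t,x)\in\cC$, \eqref{bdg} gives $\varphi(t)\le C_N\int_0^t\varphi$. Apply Gronwall's lemma and let $N\to\infty$.
\end{proof}

We have used three consequences of this lemma. Let $u_N$ be the solution with coefficients truncated at level $N$. It is continuous by Proposition \ref{p-sup}.

\smallskip\noindent{\em Blow-up.} Let $\tau_N$ be the first time at which $|u_N|$ reaches $N$ in $\cC(T,x_0)$, with $\inf\emptyset=\infty$. The fields $u_N$ are consistent up to these times. If a.s.\ $\tau_N=\infty$ for some $N$, they define a solution on the cone. Hence, if there is no solution, then with positive probability the local solution is unbounded in the cone.

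\smallskip\noindent{\em Propagation of support.} If $b(0)=\sigma(0)=0$ and the data vanish on the base of a cone, then $0$ is the solution on that cone. So data supported in $\{|x|\le R\}$ give a solution supported in $\{|x|\le R+t\}$.

\smallskip\noindent{\em Martingales along characteristics.} Let $d=1$. By Picard iteration, $u_N(z)$ is measurable with respect to the noise in $\cC(z)$. The same holds for any solution $u$, since $u=\lim_Nu_N$. The integral $\int_{\cC(z)}\sigma(u)\,dW$ is the limit in probability of Riemann sums over small squares with characteristic sides, the integrand being evaluated at the lowest vertex. These sums are local martingales in each characteristic coordinate. The integral is therefore a continuous local martingale in each coordinate, with bracket $\int_{\cC(z)}\sigma(u)^2$; see \cite{CW,CN}.

\begin{thebibliography}{99}
\bibitem{CW} R. Cairoli and J. B. Walsh, Stochastic integrals in the plane, {\em Acta Math.} 134 (1975), 111--183.
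\bibitem{CN} R. Carmona and D. Nualart, Random nonlinear wave equations: smoothness of the solutions, {\em Probab. Theory Related Fields} 79 (1988), 469--508.
\bibitem{CFHS} L. Chen, M. Foondun, J. Huang and M. Salins, Global solution for superlinear stochastic heat equation on $\RR^d$ under Osgood-type conditions, arXiv:2310.02153.
\bibitem{Ch} P.-L. Chow, Nonlinear stochastic wave equations: blow-up of second moments in $L^2$-norm, {\em Ann. Appl. Probab.} 19 (2009), 2039--2046.
\bibitem{Da} R. C. Dalang, Extending martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s, {\em Electron. J. Probab.} 4 (1999), no. 6.
\bibitem{DKZ} R. C. Dalang, D. Khoshnevisan and T. Zhang, Global solutions to stochastic reaction-diffusion equations with super-linear drift and multiplicative noise, {\em Ann. Probab.} 47 (2019), 519--559.
\bibitem{DQ} R. C. Dalang and L. Quer-Sardanyons, Stochastic integrals for spde's: a comparison, {\em Expo. Math.} 29 (2011), 67--109.
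\bibitem{DSS} R. C. Dalang and M. Sanz-Sol\'e, H\"older--Sobolev regularity of the solution to the stochastic wave equation in dimension three, {\em Mem. Amer. Math. Soc.} 199 (2009), no. 931.
\bibitem{PKL} V. H. de la Pe\~na, M. J. Klass and T. L. Lai, Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws, {\em Ann. Probab.} 32 (2004), 1902--1933.
\bibitem{FN} M. Foondun and E. Nualart, Non-existence results for stochastic wave equations in one dimension, {\em J. Differential Equations} 318 (2022), 557--578.
\bibitem{GLMNS} A. Gomez, J. J. Lee, C. Mueller, E. Neuman and M. Salins, On uniqueness and blowup properties for a class of second order SDEs, {\em Electron. J. Probab.} 22 (2017).
\bibitem{HHN} Y. Hu, J. Huang and D. Nualart, On H\"older continuity of the solution of stochastic wave equations in dimension three, {\em Stoch. Partial Differ. Equ. Anal. Comput.} 2 (2014), 353--407.
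\bibitem{HT} J. Huang and W. Tao, Three-dimensional stochastic wave equation with non-Lipschitz coefficients, arXiv:2608.06646.
\bibitem{Ke} J. B. Keller, On solutions of nonlinear wave equations, {\em Comm. Pure Appl. Math.} 10 (1957), 523--530.
\bibitem{MSS} A. Millet and M. Sanz-Sol\'e, Global solutions to stochastic wave equations with superlinear coefficients, {\em Stochastic Process. Appl.} 139 (2021); arXiv:1911.03148.
\bibitem{Mu} C. Mueller, Long time existence for the wave equation with a noise term, {\em Ann. Probab.} 25 (1997), 133--151.
\bibitem{MR} C. Mueller and G. Richards, Can solutions of the wave equation with nonlinear multiplicative noise blow up?, {\em Open Problems in Mathematics} 2 (2014).
\bibitem{St} R. S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, {\em Duke Math. J.} 44 (1977), 705--714.
\end{thebibliography}

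\end{document}
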